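\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}

\title{The cohomological equation over an irrational rotation\\
for arbitrary step functions and piecewise smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
For every irrational rotation $T$, we determine the step functions $\phi$ and the constants $t$ for which
$$e^{2i\pi\phi}=e^{2i\pi t}\,f\circ T/f$$
has a measurable solution. Guenais and Parreau did this when no proper partial sum of the jumps is an integer. We need no hypothesis on the jumps. We then solve the same problem for all piecewise absolutely continuous functions with derivative in some $L^p$, $p>1$. The criterion is the convergence of an explicit series, built from the Ostrowski digits of the discontinuities and from Fourier coefficients of the continuous part. It gives all eigenvalues of the corresponding special flows, and a rigidity theorem for rotations of bounded type.

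\tableofcontents

\part{General presentation}

\section{Introduction}

\subsection{The cohomological equation}

Write $\T=\R/\Z$ and $e(x)=e^{2i\pi x}$, and let $T$ be the rotation of $\T$ by an irrational $\alpha\in(0,1)$. Given a real function $\phi$ and a real number $t$, we ask whether
\begin{equation}\label{eq}
e(\phi)=e(t)\,\frac{f\circ T}{f}\qquad\text{a.e.}
\end{equation}
has a measurable solution $f$ of modulus one. If this happens for some $t$, then $e(\phi)$ is called a quasi-coboundary, and $t$ is unique modulo $\Gamma=\Z+\Z\alpha$. The equation governs the ergodicity of compact abelian extensions of $T$, as well as the eigenvalues of special flows and induced maps.

For functions with two jumps, Veech \cite{Ve}, Stewart \cite{St} and Merrill \cite{Me} found necessary conditions and sufficient conditions. Guenais and Parreau closed the gap between them \cite[Theorem 1]{GP}. For a step function with jumps $s_1,\dots,s_m$, their Theorem 2 gives a sufficient condition in terms of a fixed partition of the discontinuities. They prove it necessary under the hypothesis
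\begin{equation}\tag{H}
\textstyle\sum_{j\in J}s_j\notin\Z\quad\text{for every non-empty proper subset $J$ of }\{1,\dots,m\}.
\end{equation}

This hypothesis already fails for a multiple of the difference of two indicator functions of intervals, and other solutions then appear. Merrill found examples with four discontinuities over rotations of bounded type (see the discussion in \cite{FH}). Conze and Marco \cite{CM} gave a family of such functions which are additive coboundaries, and noted that the necessary condition of \cite{GP} does not apply to them. There are also general eigenvalue criteria for systems of finite rank \cite{BDM,DFM}, stated in terms of a Bratteli--Vershik model. To our knowledge, no arithmetic characterization was known without (H).

We use the following notation.
\begin{itemize}
\item $\|x\|$ is the distance from $x$ to a nearest integer $[x]$, and $\lceil x\rceil_+=\max(\lceil x\rceil,0)$.
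\item $(a_n)$ are the partial quotients of $\alpha$ and $(p_n/q_n)$ its convergents, with $q_{-1}=0$ and $q_0=1$. We put $\alpha_{-1}=1$, $\alpha_n=|q_n\alpha-p_n|$ and $\rho_n=\alpha_n/\alpha_{n-1}$.
\item $\sigma$ is a right-continuous step function of mean zero, with jumps $s_1,\dots,s_m$ at $\beta_1,\dots,\beta_m$, where $m\ge0$. Thus $\sum s_j=0$.
\item The greedy Ostrowski digits $b_n^j$ of $\beta_j\in[0,1)$ and its normalized remainders $y_n^j\in[0,1)$ are defined by
$$y_0^j=\beta_j,\qquad y_n^j/\rho_n=b_n^j+y_{n+1}^j,\qquad b_n^j\in\Z .$$
So $\beta_j=\sum_{n\ge0} b_n^j\alpha_n$ and $\alpha_{n-1}y_n^j=\sum_{l\ge n}b_l^j\alpha_l$.
\end{itemize}

The solvability of \eqref{eq} is invariant under translation of $\phi$, so we may choose the origin of $\T$. Call it \emph{admissible} if $\inf_{n,j}\|q_n\beta_j\|>0$. The next proposition is proved in the appendix.

\begin{prop}\label{origin}
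Every step function has a translate for which the origin is admissible. If the origin is admissible, there is $\delta\in(0,1/3)$ such that, for all $k\in\Z$, $n\ge0$ and $j$,
\begin{equation}\label{delta}
(|k|+1)\,\|k\alpha-\beta_j\|\ge\delta,\qquad \delta\le y_n^j\le1-\delta .
\end{equation}
\end{prop}

\emph{From now on the origin is admissible.} Any admissible origin may be used.

\begin{theo}\label{step}
Let $\alpha$ be any irrational and $\phi=\sigma$ any step function of mean zero. Equation \eqref{eq} has a solution if and only if
\begin{align}
&\sum_{n\ge0}\ \int_0^1\!\!\int_0^1\Bigl\|\sum_{j:\ y_n^j>v,\ y_{n+1}^j>w}s_j\Bigr\|\,dv\,dw<\infty,\tag{i}\\
&\sum_{n\ge0}\ \int_0^1\Bigl\|\sum_{j:\ y_n^j>v}s_jb_n^j\Bigr\|^2dv<\infty,\tag{ii}\\
&t-\sum_{n\ge0}\Bigl[\sum_j s_jb_n^j\Bigr]\alpha_n\in\Gamma.\tag{iii}
\end{align}
\end{theo}

\noindent{\bf Remark.} Each integral is a finite sum. A group of discontinuities is weighted by the gap that separates it from the others at level $n$. The groups may change with $n$, which a fixed partition cannot describe.

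Under (H), condition (i) says that $\sum_n|y_n^j-y_n^1|<\infty$ for all $j$, or equivalently that $\sum_n|b_n^j-b_n^1|/a_{n+1}<\infty$. Condition (ii) then reduces to $\sum_n\|\sum_js_j(b_n^j-b_n^1)\|^2<\infty$. Since $\alpha_n=(-1)^nq_n\alpha \bmod 1$, these are the conditions of \cite{GP}.

\medskip
We next allow a continuous part. Let $\phi$ be piecewise absolutely continuous, with derivative in $L^p$ for some $p>1$. If its jumps have non-zero sum, \eqref{eq} has no solution. Indeed, for a large integer $N$ the special flow under $\phi-t+N$ is weakly mixing, by von Neumann's theorem (see \cite{ILM} and \cite[\S1.2]{GP}). Otherwise, after absorbing the mean into $t$, we have
\begin{equation}\label{class}
\phi=\sigma+\psi,\qquad \psi\text{ absolutely continuous on }\T,\quad\psi'\in L^p,\quad\textstyle\int\psi=0 .
\end{equation}
For $y\in[0,1)$ define
$$P_n(y)=\sum_{k\ne0}\frac{\widehat\psi(kq_n)}{2i\pi k\alpha_n}\,e(ky),\qquad
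Z_n(y)=P_n(y)+\sum_js_j\Bigl(b_n^jy+\Bigl\lceil\frac{y_n^j-y}{\rho_n}\Bigr\rceil_+\Bigr).$$

\begin{theo}\label{main}
Let $\alpha$ be any irrational and let $\phi$ be as in \eqref{class}. Equation \eqref{eq} has a solution if and only if there are integers $d_n$ such that
\begin{equation}\label{crit}
\sum_{n\ge0}\Bigl(1-\Bigl|\int_0^1e\bigl(Z_n(y)-d_ny\bigr)\,dy\Bigr|\Bigr)<\infty
\qquad\text{and}\qquad t-\sum_{n\ge0}d_n\alpha_n\in\Gamma .
\end{equation}
The convergence of the first series implies that of the second.
\end{theo}

Thus $e(\phi)$ is a quasi-coboundary exactly when the modulus of the largest Fourier coefficient of $e(Z_n)$ tends to $1$ at a summable rate. The theorem covers all piecewise $C^1$ functions. We do not treat general functions of bounded variation.

\subsection{Application to special flows}

Kolmogorov asked which spectra occur for special flows over rotations under smooth roofs. Mixed spectrum does occur \cite{FKW,GP}. Under additional conditions on the Fourier coefficients of the roof, Fayad and Windsor \cite{FW} proved that the flow is either weakly mixing or conjugate to a constant suspension.

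A real number $t$ is an eigenvalue of the flow under $1+\phi$ if and only if \eqref{eq} is solvable for the pair $(t\phi,-t)$. Since $Z_n$ is linear in $\phi$, Theorem \ref{main} gives the eigenvalues with no condition on $\alpha$ or on the decay of the coefficients.

\begin{coro}
Let $\phi$ be as in \eqref{class}, with $1+\phi>0$. A real number $t$ is an eigenvalue of the special flow over $T$ under $1+\phi$ if and only if there are integers $d_n$ with
$$\sum_n\Bigl(1-\Bigl|\int_0^1e\bigl(tZ_n(y)-d_ny\bigr)dy\Bigr|\Bigr)<\infty,\qquad t+\sum_nd_n\alpha_n\in\Gamma .$$
For a continuous roof, $Z_n=P_n$.
\end{coro}

\subsection{Application to rotations of bounded type}

Let $\mu_n$ be the measure of the set of $v\in[0,1)$ such that $\sum_{j:\,y_n^j>v}s_j\notin\Z$.

\begin{coro}\label{bounded}
Suppose that $(a_n)$ is bounded, and let $\phi$ be as in \eqref{class}.
\begin{enumerate}
\item[(a)] $e(\phi)$ is a quasi-coboundary if and only if $\sum\mu_n<\infty$.
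\item[(b)] Suppose that no non-zero partial sum $\sum_{j\in J}s_j$ is an integer. Then $e(\phi)$ is a quasi-coboundary if and only if $\sigma=g-g\circ T$ for some $g\in L^2$, that is,
$\sum_{\nu\neq0}|\widehat\sigma(\nu)|^2/\|\nu\alpha\|^2<\infty$.
\item[(c)] The group of real $s$ for which $e(s\phi)$ is a quasi-coboundary is either $\R$ or discrete.
\end{enumerate}
\end{coro}

For example, take the function $\phi=\one_{[0,\beta)}-\one_{[0,\beta)}(\cdot+\beta')$ of \cite{CM}, with $\alpha$ of bounded type and $2s\notin\Z$. By (b), $e(s\phi)$ is a quasi-coboundary if and only if
$$\sum_{\nu\ge1}\frac{\|\nu\beta\|^2\|\nu\beta'\|^2}{\nu^2\|\nu\alpha\|^2}<\infty .$$

\subsection{Plan of the article}

Section 2 describes the towers of the rotation, outlines the argument and proves three auxiliary lemmas. Section 3 shows that \eqref{eq} is solvable if and only if a series of variances of Birkhoff sums converges. Section 4 evaluates this series, and proves Theorem \ref{main}, Theorem \ref{step} and Corollary \ref{bounded} in that order. The appendix contains the proof of Proposition \ref{origin}.

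\section{Preliminaries}

\subsection{Notation and definitions}

Constants implied by $O$, $\lesssim$ and $\asymp$ never depend on the running indices. We use the classical relations
\begin{gather*}
\alpha_{n-1}=a_{n+1}\alpha_n+\alpha_{n+1},\qquad q_n\alpha_{n-1}+q_{n-1}\alpha_n=1,\qquad \tfrac12\le q_n\alpha_{n-1}\le1,\\
q_{n+2}\ge2q_n,\qquad\alpha_{n+2}\le\alpha_n/2,\qquad\|k\alpha\|\ge\alpha_{n-1}\ \text{ for }0<|k|<q_n .
\end{gather*}

The measure of a set $A$ is $|A|$, and the mean of $f$ on $A$ is $f_A$. For $k\ge0$ let $\phi^{(k)}=\sum_{0\le l<k}\phi\circ T^l$ and $\phi^{(-k)}=-\phi^{(k)}\circ T^{-k}$. For two points of one orbit put
$$S(z,T^kz)=\phi^{(k)}(z)-kt .$$
Then $S(z,z')+S(z',z'')=S(z,z'')$, and \eqref{eq} says that $f(z')=e(S(z,z'))f(z)$.

For a real function $G$ on an interval $I$, let
$$D(G)=\min_{c\in\R}\frac1{|I|}\int_I\|G-c\|^2 .$$
Since $1-\cos2\pi u\asymp\|u\|^2$, we have $D(G)\asymp1-|e(G)_I|$. The quantity $D^{1/2}$ is subadditive. It is unchanged when a constant or an integer-valued function is added to $G$.

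Finally, for $y\ge0$ put
$$V_n(y)=\sum_{j:\,y_n^j>y}s_j,\qquad
M_n(y)=\sum_{r\ge0}V_n(y+r\rho_n)=\sum_js_j\Bigl\lceil\frac{y_n^j-y}{\rho_n}\Bigr\rceil_+ .$$
By \eqref{delta}, $V_n(y)=0$ for $y<\delta$, and $V_n(y)=M_n(y)=0$ for $y\ge1-\delta$. The definition of the digits gives
\begin{equation}\label{Mcell}
M_n(\rho_nw)=\sum_js_jb_n^j+V_{n+1}(w)\qquad(0\le w<1).
\end{equation}

\subsection{The towers of the rotation}

Let $I_n=[0,\alpha_{n-1})$, and let $\pi_n:I_n\to I_{n+1}$ be reduction modulo $\alpha_n$. Put $\Pi_n=\pi_{n-1}\circ\dots\circ\pi_0:\T=I_0\to I_n$. Thus $\Pi_n\beta_j=\alpha_{n-1}y_n^j$. The fibres of $\Pi_n$ are orbit segments.

\begin{lemma}\label{fibre}
For $x\in I_n$ we have $\Pi_n^{-1}(x)=\{T^kx:k\in E_n(x)\}$, where $E_n(x)$ is the following interval of integers:
$$\begin{array}{c|cc}
&x<\alpha_n&x\ge\alpha_n\\ \hline
n\text{ even}&(-q_n,\,q_{n-1}]&(q_{n-1}-q_n,\,q_{n-1}]\\
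n\text{ odd}&(-q_{n-1},\,q_n]&(-q_{n-1},\,q_n-q_{n-1}]
\end{array}$$
\end{lemma}

\begin{proof}
This holds for $n=0$. The preimages of $x\in I_{n+1}$ under $\pi_n$ are the points $x+r\alpha_n=T^{(-1)^nrq_n}x$, with $0\le r<a_{n+1}+\one_{x<\alpha_{n+1}}$. Only the first is smaller than $\alpha_n$. The intervals $(-1)^nrq_n+E_n(x+r\alpha_n)$ are therefore adjacent, in increasing order for even $n$ and in decreasing order for odd $n$. Their union is $E_{n+1}(x)$.
\end{proof}

For $x\in I_n$ define
$$\Phi_n(x)=\sum_{z\in\Pi_n^{-1}(x)}(\phi(z)-t),\qquad
\Theta_n(x)=\sum_{r\ge0,\ x+r\alpha_n\in I_n}\Phi_n(x+r\alpha_n).$$
Then $\Phi_{n+1}$ is the restriction of $\Theta_n$ to $I_{n+1}$. Define two bijections from $I_n$ onto the arc $I_n^*=[\alpha-\alpha_{n-1},\alpha)$ by
$$\iota_n(x)=x+\alpha-\alpha_n-\alpha_{n-1}\one_{x\ge\alpha_n},\qquad\iota'_n(x)=x+\alpha-\alpha_{n-1}.$$
The map $\iota_0$ is the identity of $\T$. By Lemma \ref{fibre}, for even $n$, the point $\iota_nx$ is the first point of the fibre over $x$, and $\iota_n'x$ is the image under $T$ of its last point. For odd $n$ the roles are exchanged. The ordering found in the proof of the lemma then gives
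\begin{equation}\label{S}
(-1)^n\Phi_n(x)=S(\iota_nx,\iota'_nx),\qquad(-1)^n\Theta_n(x)=S(\iota_nx,\iota_{n+1}\pi_nx).
\end{equation}
The second Birkhoff sum has at most $2q_{n+1}$ terms.

Write $\Phi_n=\Phi_n^\sigma+\Phi_n^\psi$ and $\Theta_n=\Theta_n^\sigma+\Theta_n^\psi$, separating the contributions of $\sigma-t$ and of $\psi$. Define real numbers $H_n$ by
\begin{equation}\label{H}
H_{-1}=0,\qquad H_0=\sum_js_j\beta_j-t,\qquad H_{n+1}=a_{n+1}H_n+H_{n-1}-\sum_js_jb_n^j .
\end{equation}

\begin{lemma}\label{formula}
For $0\le y<1$,
\begin{align*}
\Phi_n^\sigma(\alpha_{n-1}y)&=H_n+H_{n-1}\one_{y<\rho_n}-V_n(y),\\
\Theta_n^\sigma(\alpha_{n-1}y)&=H_n\lceil(1-y)/\rho_n\rceil+H_{n-1}\one_{y<\rho_n}-M_n(y).
\end{align*}
\end{lemma}

\begin{proof}
The first formula holds for $n=0$ because $\int\sigma=0$. It implies the second by summation. For $y=\rho_nw$ with $0\le w<1$, the ceiling equals $a_{n+1}+\one_{w<\rho_{n+1}}$. So \eqref{Mcell} and \eqref{H} give the first formula at level $n+1$.
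\end{proof}

Cut $I_{n+1}$ at $\alpha_{n+1}$ and at the points $\Pi_{n+1}\beta_j$. Let $\A_n$ be the partition of $I_n$ into the translates of the resulting half-open intervals by multiples of $\alpha_n$. It has at most $(m+2)(a_{n+1}+1)$ elements. On each of them, $\iota_n$ and $\iota_{n+1}\pi_n$ are translations, and $E_n$ and $\Theta_n^\sigma$ are constant.

\subsection{Scheme of the proof}

Both theorems will be deduced from the following statement.

\begin{prop}\label{series}
Equation \eqref{eq} has a solution if and only if $\sum_nD(\Theta_n)<\infty$. In that case we also have $\sum_n|I_n|^{-1}\int_{I_n}\|\Phi_n\|^2<\infty$.
\end{prop}

For sufficiency we build $f$ as an infinite product with nearly independent factors. This is the strategy of \cite{Me} and \cite{GP}, which we carry out by an almost orthogonality estimate.

Our proof of necessity does not locate the discontinuities relative to each other. At each scale we take an arc on which $f$ has the least possible variance. These minima telescope, so $f$ is nearly constant on the chosen arcs, in an averaged sense and with summable errors. (Martingale increments are used for a similar purpose in \cite{BDM}.) Admissibility lets us carry this information along the orbits to the arcs $I_n^*$, and \eqref{S} then controls $\Theta_n$.

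\subsection{Three useful estimates}

The first lemma deals with $\psi$ and is not needed for step functions. Its part (c) is a quantitative form of the usual reduction to resonant frequencies; compare \cite[Lemma 5.1]{FW}.

\begin{lemma}\label{smooth}
There are $\kappa>0$ and a non-negative sequence $(\gamma_n)\in\ell^2$ with $\gamma_{n+1}\asymp\gamma_n$ such that, uniformly in $x$ and $y$:
\begin{enumerate}
\item[(a)] $|\psi^{(k)}(x+h)-\psi^{(k)}(x)|\lesssim(q_n/q_l)^\kappa\gamma_l$ if $n\le l$, $|k|\le2q_n$ and $|h|\le4/q_l$;
\item[(b)] $|\Phi_n^\psi|\lesssim\gamma_n$ and $|P_n'|\lesssim\gamma_n/(q_n\alpha_n)\lesssim a_{n+1}\gamma_n$;
\item[(c)] $\Theta_n^\psi(\alpha_{n-1}y)=P_n(0)-P_n(y)+O(\gamma_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $p\le2$. Choose $\kappa>0$ with $\tau=(1-\kappa)p>1$. Let $g_r$ be the $L^p$ norm of the part of $\psi'$ with frequencies $q_r\le|\nu|<q_{r+1}$. Since $q_{r+2}\ge2q_r$, the Littlewood--Paley inequality \cite[Ch.~XV]{Zy} and Minkowski's inequality give $\sum g_r^2\lesssim\|\psi'\|_p^2$. Put $\chi_\nu=|\nu\widehat\psi(\nu)|$. By Hausdorff--Young, the $\ell^{p'}$ norm of $(\chi_\nu)$ on the $r$-th block is at most $g_r$. Let
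$$w_n(\nu)=\min\Bigl(1,\frac{q_n}{|\nu|}\Bigr)\min\Bigl(1,\frac1{q_n\|\nu\alpha\|}\Bigr).$$
Any $q_n$ consecutive multiples of $\alpha$ are $1/(2q_n)$-separated. Hence
\begin{align*}
\sum_{|\nu|\ge q_r}w_n(\nu)^\tau&\lesssim(q_n/q_r)^{\tau-1}&&(r\ge n),\\
\sum_{0<|\nu|<q_{r+1}}w_n(\nu)^\tau&\lesssim(q_n\alpha_r)^{-\tau}\lesssim(q_{r+1}/q_n)^\tau&&(r<n).
\end{align*}
Set $\gamma_n=\sum_rg_r2^{-c|n-r|}$ with $c>0$ small. H\"older's inequality on each block gives
\begin{equation}\label{weights}
\sum_{\nu\ne0}\chi_\nu w_n(\nu)^{1-\kappa}\lesssim\gamma_n,\qquad
q_n\sum_{u\ne0}|\widehat\psi(uq_n)|=\sum_{u\ne0}\frac{\chi_{uq_n}}{|u|}\lesssim\gamma_n .
\end{equation}

(a) The contribution of the frequency $\nu$ is
$$\lesssim|\widehat\psi(\nu)|\min\bigl(q_n,\|\nu\alpha\|^{-1}\bigr)\min(1,|\nu|/q_l)\le(q_n/q_l)^\kappa\chi_\nu w_l(\nu)^{1-\kappa}.$$

(b) The contribution of $\nu$ to $\psi^{(q_n)}$ is
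$$\lesssim|\widehat\psi(\nu)|\min\Bigl(q_n,\frac{\min(1,|\nu|/q_n)}{\|\nu\alpha\|}\Bigr)\lesssim\chi_\nu w_n(\nu).$$
By Lemma \ref{fibre}, $\Phi_n^\psi$ is a value of $\psi^{(q_n)}$, plus possibly a value of $\psi^{(q_{n-1})}$. This gives the first bound. The bound on $P_n'$ follows from \eqref{weights}.

(c) Let $x=\alpha_{n-1}y$. Write $\iota_nx=\alpha+\xi$ and $\iota_{n+1}\pi_nx=\alpha+\xi'$, with $\xi\in[-\alpha_{n-1},0)$ and $\xi'\in[-\alpha_n,0)$. By \eqref{S},
$$(-1)^n\Theta_n^\psi(x)=\sum_{\nu\ne0}\widehat\psi(\nu)\frac{e(\nu\xi')-e(\nu\xi)}{1-e(-\nu\alpha)} .$$
There are three kinds of frequencies.
\begin{itemize}
\item If $|\nu|\ge q_{n+1}/2$, the term is $O(\chi_\nu w_{n+1}(\nu))$, because the Birkhoff sum has at most $2q_{n+1}$ terms.
\item If $|\nu|<q_{n+1}/2$ and $q_n\nmid\nu$, then $\|\nu\alpha\|\ge1/(2q_n)$ and the numerator is $O(\min(1,|\nu|/q_n))$. The term is $O(\chi_\nu w_n(\nu))$.
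\item If $\nu=uq_n$ and $|\nu|<q_{n+1}/2$, then $|u|\alpha_n\le1/2$. The reciprocal of the denominator is $(-1)^n/(2i\pi u\alpha_n)+O(1)$.
\end{itemize}
The terms of $P_n$ with $|u|q_n\ge q_{n+1}/2$ are $O(q_n|\widehat\psi(uq_n)|)$. So \eqref{weights} gives $\Theta_n^\psi(x)=P_n(q_n\xi')-P_n(q_n\xi)+O(\gamma_n)$. Finally, $q_n\xi'=O(q_n\alpha_n)$, and $q_n\xi=y+O(q_n\alpha_n)$ modulo $1$ because $q_n\alpha_{n-1}=1-q_{n-1}\alpha_n$. The bound on $P_n'$ completes the proof.
\end{proof}

The second lemma involves no dynamics. For a measurable $f$ of modulus one and an arc $J$, let
$$\omega(J,N)=\sup\frac1{|J|}\sum_A|A|\,|f_A-f_J|^2,$$
the supremum being over all families of at most $N$ disjoint subintervals $A$ of $J$.

\begin{lemma}\label{arcs}
There are arcs $J_n$, defined for large $n$, such that $4/q_n\le|J_n|<8/q_n$, $|f_{J_n}|\to1$, and
$$\sum_n\omega(J_n,Kq_{n+L}/q_n)<\infty\qquad\text{for all integers }K,L\ge1 .$$
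\end{lemma}

\begin{proof}
Let $\var(J)=1-|f_J|^2$ be the variance of $f$ on $J$. For any finite partition of $J$ into intervals $A$,
\begin{equation}\label{pyth}
\sum_A\frac{|A|}{|J|}|f_A-f_J|^2=\sum_A\frac{|A|}{|J|}\bigl(\var(J)-\var(A)\bigr).
\end{equation}
Let $v_n$ be the minimum of $\var(J)$ over the arcs of length at least $4/q_n$. It is attained, by compactness. The sequence $(v_n)$ is non-increasing, and it tends to $0$ by Lebesgue's differentiation theorem. By \eqref{pyth}, one half of any arc has variance at most that of the arc. So some minimizing arc $J_n$ has length less than $8/q_n$.

Every subinterval $A$ of $J_n$ satisfies
$$\var(J_n)-\var(A)\le\sum_{l\ge n}(v_l-v_{l+1})\one_{|A|<4/q_l}.$$
Indeed, $\var(A)\ge v_l$ for the first $l\ge n$ such that $|A|\ge4/q_l$. A family of at most $N=Kq_{n+L}/q_n$ intervals extends to a partition of $J_n$ into at most $3N$ intervals. Those shorter than $4/q_l$ fill a proportion at most $3Kq_{n+L}/q_l$ of $J_n$. Therefore
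$$\omega(J_n,N)\le\sum_{l\ge n}(v_l-v_{l+1})\min(1,3Kq_{n+L}/q_l).$$
For fixed $l$, the sum of these minima over $n\le l$ is at most $L+12K$. Since $\sum_l(v_l-v_{l+1})\le1$, the lemma follows.
\end{proof}

The third lemma is a quadratic version of the Denjoy--Koksma inequality.

\begin{lemma}\label{koksma}
Let $q=q_l>4$, and let $U\in L^2(\T)$ be real with mean zero. Suppose that $\T$ is divided into $N$ arcs, and that $|U(x)-U(x')|\le\gamma$ whenever $x,x'$ lie in a subinterval of length at most $4/q$ of one of these arcs. Then, for every interval $I$ of length at most $1/q$,
$$\int_I|U^{(q)}|^2\lesssim N\|U\|_2^2+q\gamma^2 .$$
\end{lemma}

\begin{proof}
Fix $x_0\in I$. The arcs $C_k=x_0+kp_l/q+[0,1/q)$, $0\le k<q$, tile $\T$. So
$$U^{(q)}(x)=\sum_{0\le k<q}\bigl(U(T^kx)-U_{C_k}\bigr).$$
Both $T^kI$ and $C_k$ lie in the arc $C'_k$ of radius $2/q$ centred at $x_0+kp_l/q$. No point belongs to more than five of the $C_k'$. Hence at most $5N$ of them contain a division point.

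Each of the other indices contributes at most $\gamma$. By Cauchy--Schwarz, the square of the sum over the exceptional indices is at most
$$10N\sum_k\Bigl(U(T^kx)^2+q\int_{C_k}U^2\Bigr).$$
Integrating over $I$ gives the result.
\end{proof}

\part{The cohomological equation}

\section{The series criterion}

This section proves Proposition \ref{series}.

\subsection{Necessary conditions}

Let $f$ be a solution of \eqref{eq}, and put $c_n=f_{I_n^*}$.

\begin{lemma}\label{transport}
We have $|c_n|\to1$, and $\sum_n\omega(I_n^*,Ka_{n+1})<\infty$ for every integer $K\ge1$.
\end{lemma}

\begin{proof}
Fix $L$ such that $q_{n-L}\le\delta q_n/2$ for all $n\ge L$. Let $n$ be large and put $r=n-L$.

For $0\le k<\delta q_n/2$, the arcs $T^kI_n^*$ are disjoint. The arc $T^kI_n^*$ lies within distance $\alpha_{n-1}<1/q_n$ of $(k+1)\alpha$. By \eqref{delta} it contains no $\beta_j$. So $\sigma^{(k)}$ is constant on $I_n^*$ for these $k$. By Lemma \ref{smooth}(a), $\phi^{(k)}$ has oscillation $O(\gamma_n)$ there.

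Every arc of length $2/q_r$ meets every orbit segment of $q_r$ points. Since $|J_r|\ge4/q_r$, at least $N=\lfloor\delta q_n/(2q_r)\rfloor$ of the arcs $T^kI_n^*$ lie in $J_r$. Retain exactly $N$ of them. They fill a proportion at least $\delta/64$ of $J_r$.

Take any partition of $I_n^*$ into at most $Ka_{n+1}$ intervals $A$. Its images in the retained arcs form a family of at most $Kq_{n+1}/q_r$ disjoint intervals of $J_r$. Put $\omega_r=\omega(J_r,Kq_{r+L+1}/q_r)$. For one of the retained $k$,
$$\frac1{|I_n^*|}\sum_A|A|\,|f_{T^kA}-f_{J_r}|^2\le\frac{64}\delta\,\omega_r .$$
Now $f\circ T^k=e(\phi^{(k)}-kt)f$. Hence there is a constant $c$ with $|c|=|f_{J_r}|$ such that
$$\frac1{|I_n^*|}\sum_A|A|\,|f_A-c|^2\lesssim\omega_r+\gamma_n^2 .$$
The left side equals $|c_n-c|^2+|I_n^*|^{-1}\sum_A|A||f_A-c_n|^2$, and the right side is summable by Lemma \ref{arcs}. Both assertions follow, since $K$ is arbitrary and every family of intervals extends to a partition with at most three times as many elements.
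\end{proof}

Let $\eta_n=\omega(I_n^*,2(m+2)a_{n+1})$, a summable sequence. By \eqref{S},
$$f\circ\iota_{n+1}\circ\pi_n=e((-1)^n\Theta_n)\,f\circ\iota_n\qquad\text{a.e.\ on }I_n .$$
By Lemma \ref{smooth}(a), $\Theta_n$ has oscillation $O(\gamma_n)$ on each $A\in\A_n$. Averaging over $A$ gives
$$f_{\iota_{n+1}\pi_nA}=e((-1)^n\Theta_n(x))\,f_{\iota_nA}+O(\gamma_n)\qquad(x\in A).$$
The intervals $\iota_nA$ partition $I_n^*$. The intervals $\iota_{n+1}\pi_nA$ run through a partition of $I_{n+1}^*$ into at most $m+2$ intervals. Each occurs at most $a_{n+1}+1\le2|I_n|/|I_{n+1}|$ times. Consequently
$$\frac1{|I_n|}\int_{I_n}\bigl|c_{n+1}-e((-1)^n\Theta_n)c_n\bigr|^2\lesssim\eta_n+\eta_{n+1}+\gamma_n^2 .$$
Since $|c_n|\to1$, the variances of the functions $e(\Theta_n)$ are summable. That is, $\sum D(\Theta_n)<\infty$.

Apply the same argument to $f\circ\iota_n'=e((-1)^n\Phi_n)f\circ\iota_n$, cutting $I_n$ at $\alpha_n$ and at the points $\Pi_n\beta_j$. It gives
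$$\frac1{|I_n|}\int_{I_n}\bigl|c_n-e((-1)^n\Phi_n)c_n\bigr|^2\lesssim\eta_n+\gamma_n^2 .$$
This is the last assertion of Proposition \ref{series}.

\subsection{Sufficient conditions}\label{suff}

\begin{lemma}\label{ortho}
Let $u_n$ be real functions on $I_n$ such that $u_n-\Theta_n$ is constant on each element of $\A_n$, and $\sum_n|I_n|^{-1}\int_{I_n}u_n^2<\infty$. Put $U_n=u_n\circ\Pi_n-\int_\T u_n\circ\Pi_n$. Then $\sum_n(-1)^nU_n$ converges in $L^2(\T)$.
\end{lemma}

\begin{proof}
Let $\zeta_n^2=\gamma_n^2+|I_n|^{-1}\int_{I_n}u_n^2$. The fibres of $\Pi_n$ have at most $2q_n$ points, so $\|U_n\|_2\lesssim\zeta_n$.

The arcs $T^kA$, for $A\in\A_n$ and $k\in E_n(A)$, divide $\T$ into $O(q_{n+1})$ pieces. On each piece, $\pm U_n$ is a constant plus a translate of some $\psi^{(k')}$ with $|k'|\le2q_{n+1}$. By Lemma \ref{smooth}(a), for $l\ge n+1$, Lemma \ref{koksma} applies to $U_n$ with
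$$q=q_l,\qquad N\lesssim q_{n+1},\qquad\gamma\lesssim(q_{n+1}/q_l)^\kappa\gamma_l .$$

Let $n$ be large and $l\ge n+2$. Since $U_n$ has mean zero,
$$\int_\T U_nU_l=\int_{I_l}u_l(x)\sum_{k\in E_l(x)}U_n(T^kx)\,dx .$$
The set $E_l(x)$ consists of a fixed block of $q_l$ consecutive integers and, when $x<\alpha_l$, a second fixed block of $q_{l-1}$ consecutive integers. Apply Cauchy--Schwarz, and then Lemma \ref{koksma} to each block. We obtain, for some $c>0$,
\begin{align*}
\Bigl|\int_\T U_nU_l\Bigr|
&\lesssim\zeta_lq_l^{-1/2}\Bigl(q_{n+1}^{1/2}\zeta_n+q_l^{1/2}(q_{n+1}/q_{l-1})^\kappa\gamma_l\Bigr)\\
&\lesssim2^{-c(l-n)}(\zeta_n^2+\zeta_l^2).
\end{align*}
For $l=n$ and $l=n+1$ the last bound follows from Cauchy--Schwarz. These correlations are thus absolutely summable over all pairs, and the series converges.
\end{proof}

Suppose that $\sum D(\Theta_n)<\infty$. Let $\theta_n$ be a constant attaining the minimum in $D(\Theta_n)$. On each $A\in\A_n$ choose a point $x_A$, and set
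$$u_n=\Theta_n-\theta_n-[\Theta_n(x_A)-\theta_n]\quad\text{on }A .$$
Then $|u_n|\le\|\Theta_n-\theta_n\|+O(\gamma_n)$, so Lemma \ref{ortho} applies. Let $G$ be the limit in $L^2$ of $G_N=\sum_{n<N}(-1)^nU_n$. By \eqref{S},
\begin{equation}\label{tele}
\sum_{n<N}(-1)^n\Theta_n(\Pi_nz)=S(z,\iota_N\Pi_Nz).
\end{equation}
Modulo $1$, the function $G_N$ differs from this sum by a constant. Hence
$$G_N(z)-G_N(Tz)=\phi(z)-t\mod 1\qquad\text{whenever }\Pi_NTz=\Pi_Nz .$$
This excludes only the last points of the fibres, a set of measure $\alpha_{N-1}$. Letting $N\to\infty$, we see that $f=e(-G)$ solves \eqref{eq}. Proposition \ref{series} is proved.

\section{The arithmetic conditions}

\subsection{Piecewise smooth functions}

We prove Theorem \ref{main}. Given integers $d_n$, put $\lambda_n=\sum_js_jb_n^j-d_n$ and
$$F_n(y)=Z_n(y)-d_ny=\lambda_ny+M_n(y)+P_n(y)\qquad(0\le y<1).$$
The first condition in \eqref{crit} is $\sum D(F_n)<\infty$.

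Consider real numbers $(h_n)_{n\ge-1}$ such that
\begin{equation}\label{h}
h_n=H_n\bmod1,\qquad h_{n+1}=a_{n+1}h_n+h_{n-1}-\lambda_n .
\end{equation}
We have $\lceil(1-y)/\rho_n\rceil=a_{n+1}(1-y)+O(1)$. So Lemmas \ref{formula} and \ref{smooth}(c) give, modulo $1$,
$$\Theta_n(\alpha_{n-1}y)=\lambda_n+P_n(0)-F_n(y)+O\bigl(|h_{n-1}|+|h_n|+|h_{n+1}|+\gamma_n\bigr).$$
Therefore
\begin{equation}\label{compare}
\text{if }(h_n)\in\ell^2,\text{ then }\quad\sum D(\Theta_n)<\infty\iff\sum D(F_n)<\infty .
\end{equation}
Moreover, the numbers $X_n=h_n\alpha_{n-1}+h_{n-1}\alpha_n$ satisfy
\begin{equation}\label{X}
X_{n+1}=X_n-\lambda_n\alpha_n,\qquad X_0\in\sum_js_j\beta_j-t+\Gamma .
\end{equation}

\medskip\noindent{\bf Necessity.}
Suppose that \eqref{eq} has a solution. By Proposition \ref{series} and Lemma \ref{smooth}(b), the means of $\|\Phi_n^\sigma\|^2$ on $I_n$ are summable. We use Lemma \ref{formula}.
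\begin{itemize}
\item If $\rho_n\le2/3$, then $\Phi_n^\sigma(\alpha_{n-1}y)=H_n$ for $y\ge1-\delta$.
\item If $\rho_n>2/3$, then $\Phi_n^\sigma(\alpha_{n-1}y)=H_n+H_{n-1}$ for $y<\delta$. Also $\rho_{n-1}=1/(a_n+\rho_n)<2/3$, so the first case applies to $n-1$.
\end{itemize}
It follows that $h_n=H_n-[H_n]$ is square summable. Define $\lambda_n$ by \eqref{h}. By \eqref{H}, the corresponding $d_n$ are integers. Now \eqref{compare} gives $\sum D(F_n)<\infty$. Since $X_n\to0$, \eqref{X} gives
$$X_0=\sum_n\lambda_n\alpha_n=\sum_js_j\beta_j-\sum_nd_n\alpha_n,$$
and hence $t-\sum d_n\alpha_n\in\Gamma$.

\medskip\noindent{\bf Sufficiency.}
Suppose that $\sum D(F_n)<\infty$. On $[1-\delta,1)$ we have $F_n'=\lambda_n+P_n'$. If $|\lambda_n|\ge2\|P_n'\|_\infty$, then $F_n$ is monotone there, with $|\lambda_n|/2\le|F_n'|\le3|\lambda_n|/2$. A change of variable then gives $D(F_n)\gtrsim\min(1,\lambda_n^2)$. Thus, for large $n$,
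\begin{equation}\label{lambda}
|\lambda_n|\lesssim\|P_n'\|_\infty+D(F_n)^{1/2}.
\end{equation}
By Lemma \ref{smooth}(b), $(\lambda_n/a_{n+1})\in\ell^2$. In particular $\sum\lambda_n\alpha_n$ and $\sum d_n\alpha_n$ converge.

Suppose also that $t-\sum d_n\alpha_n\in\Gamma$. We can then choose $h_{-1}\in\Z$ and $h_0\in H_0+\Z$ so that $X_0=\sum\lambda_n\alpha_n$. Define the remaining $h_n$ by the recurrence in \eqref{h}. Then $h_n=H_n\bmod1$ for all $n$, and \eqref{X} gives
$$h_n=-\rho_nh_{n-1}+\sum_{l\ge n}\lambda_l\frac{\alpha_l}{\alpha_{n-1}} .$$
The terms of the last sum are $O(2^{-(l-n)/2}|\lambda_l|/a_{l+1})$, so this sum is square summable in $n$. Since $\rho_n<1$ and $\rho_n\rho_{n-1}\le1/2$, we get $(h_n)\in\ell^2$. By \eqref{compare} and Proposition \ref{series}, equation \eqref{eq} has a solution. Theorem \ref{main} is proved.

\subsection{Step functions}

We prove Theorem \ref{step}, so $P_n=0$. If $\sum D(F_n)<\infty$, then $(\lambda_n)\in\ell^2$ by \eqref{lambda}. Hence $d_n=[\sum_js_jb_n^j]$ for large $n$, and $\sum D(M_n)<\infty$. As $M_n$ vanishes on $[1-\delta,1)$, we have $D(M_n)\asymp\int_0^1\|M_n\|^2$. So \eqref{crit} implies (iii) and
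\begin{equation}\label{star}
\sum_n\Bigl\|\sum_js_jb_n^j\Bigr\|^2<\infty,\qquad\sum_n\int_0^1\|M_n\|^2<\infty .
\end{equation}
Conversely, (iii) and \eqref{star} give \eqref{crit} with $d_n=[\sum_js_jb_n^j]$. It remains to show that \eqref{star} is equivalent to (i) and (ii). Put
$$B_n(v)=\sum_{j:\,y_n^j>v}s_jb_n^j,\qquad W_n(v,w)=\sum_{j:\,y_n^j>v,\ y_{n+1}^j>w}s_j .$$
The values of $V_n$ and $W_n$ lie in a finite set independent of $n$. Hence $\mu_n\asymp\int_0^1\|V_n\|^2$ and $\|W_n\|\asymp\|W_n\|^2$.

Let $v\ge0$, $0\le w<1$, $r=\lfloor v/\rho_n\rfloor$ and $y=\rho_n(r+w)$. We have $y_n^j=\rho_n(b_n^j+y_{n+1}^j)$, and every $y_n^j$ between $v$ and $y$ has digit $b_n^j=r$. This gives
\begin{align*}
M_n(y)&=B_n(y)-rV_n(y)+W_n(y,w),\\
B_n(v)-B_n(y)&=r\bigl(V_n(v)-V_n(y)\bigr),\\
W_n(v,w)-W_n(y,w)&=\one_{v>y}\bigl(V_n(v)-V_n(y)\bigr).
\end{align*}
So $M_n(y)=B_n(v)+W_n(v,w)$ modulo $1$ whenever $V_n(v)$ and $V_n(y)$ are integers. The map $(v,w)\mapsto y$ sends $dv\,dw$ to $dy$. All these functions vanish when their first argument exceeds $1$. Therefore
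\begin{equation}\label{diag}
\Bigl|\int_0^1\|M_n\|^2-\int_0^1\!\!\int_0^1\|B_n(v)+W_n(v,w)\|^2dv\,dw\Bigr|\le\mu_n .
\end{equation}

Assume \eqref{star}. Since $V_n(y)=M_n(y)-M_n(y+\rho_n)$, we have $\sum\mu_n<\infty$. So the double integrals in \eqref{diag} are summable. Restricting them to $w\ge1-\delta$, where $W_n=0$, gives (ii). The triangle inequality then gives (i).

Conversely, assume (i) and (ii). Restricting (i) to $w<\delta$, where $W_n=V_n$, gives $\sum\mu_n<\infty$. Restricting (ii) to $v<\delta$ gives the first half of \eqref{star}. The second half follows from \eqref{diag}. Theorem \ref{step} is proved.

\subsection{Rotations of bounded type}

We prove Corollary \ref{bounded}.

(a) The function $P_n$ has mean zero, so $\|P_n\|_\infty\lesssim\gamma_n$ by Lemma \ref{smooth}(b). Hence $\psi$ does not affect \eqref{crit}, and we may assume $\phi=\sigma$. We have just seen that \eqref{star} implies $\sum\mu_n<\infty$.

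Conversely, assume $\sum\mu_n<\infty$. The function $M_n$ is a sum of boundedly many translates of $V_n$. So it is an integer outside a set of measure $O(\mu_n)$. By \eqref{Mcell}, it equals $\sum_js_jb_n^j$ on $[0,\delta\rho_n)$, an interval whose length is bounded below. This number is therefore an integer for large $n$, and \eqref{star} holds.

(b) If $\sigma$ is an additive coboundary, then $e(\sigma)$ is a quasi-coboundary, and so is $e(\phi)$ by (a).

Conversely, suppose that $\sum\mu_n<\infty$. Under the hypothesis of (b), $V_n$ vanishes wherever it is an integer. The argument in (a) now shows that $\sum_n\int_0^1M_n^2<\infty$, and that $\sum_js_jb_n^j=0$ for large $n$. Take $\phi=\sigma$ and $t=0$. By \eqref{H}, for large $n$,
$$H_n\alpha_{n-1}+H_{n-1}\alpha_n=\sum_{l\ge n}\alpha_l\sum_js_jb_l^j=0 .$$
So $H_n$ decays exponentially. By Lemma \ref{formula}, we may apply Lemma \ref{ortho} with $u_n=\Theta_n$. The argument following \eqref{tele} then holds in $\R$, and gives $\sigma=G-G\circ T$ with $G\in L^2$.

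(c) If the group is not discrete, it contains some $s$ outside the discrete set $\bigcup u^{-1}\Z$, where $u$ runs over the non-zero partial sums of the jumps. By (b) applied to $s\phi$, the function $\sigma$ is an additive coboundary. By (a), the group is then $\R$.

\section{Appendix. Admissible origins}

We prove Proposition \ref{origin}. The first part is the standard nested interval argument for lacunary sequences; compare \cite{Po}.

Choose an integer $R\ge2$ with $R>4m(2\log_2R+2)$. We construct nested closed intervals $Q_l$ of length $R^{-l}$, starting from any $Q_1$. Given $Q_l$, divide it into $R$ equal parts. There are at most $2\log_2R+2$ indices $n$ with $R^{l-1}\le q_n<R^l$. For each of them and each $j$, consider the set
$$\{x:\|q_n(\beta_j-x)\|<R^{-2}/2\}.$$
It consists of open intervals of length at most $R^{-l-1}$, whose centres are more than $R^{-l}$ apart. So it meets at most four of the $R$ parts. Some part avoids all these sets, and we take it as $Q_{l+1}$. The common point of the $Q_l$ is an admissible origin.

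Now suppose that $\|q_n\beta_j\|\ge\delta_0>0$ for all $n$ and $j$. Given $k\in\Z$, choose $n$ with $q_n\le2(|k|+1)/\delta_0<q_{n+1}$. Then $|k|\alpha_n<\delta_0/2$, and
$$\delta_0\le\|q_n\beta_j\|\le q_n\|k\alpha-\beta_j\|+|k|\alpha_n .$$
Hence $(|k|+1)\|k\alpha-\beta_j\|\ge\delta_0^2/4$.

Finally, by Lemma \ref{fibre}, each of the numbers $\alpha_{n-1}y_n^j$ and $\alpha_{n-1}(1-y_n^j)$ is congruent modulo $1$ to some $\pm(k\alpha-\beta_j)$ with $|k|\le2q_n$. Both are thus at least $\delta_0^2/(12q_n)$. Since $q_n\alpha_{n-1}\le1$, \eqref{delta} holds with $\delta=\delta_0^2/12$. When $m=0$, any $\delta\in(0,1/3)$ will do. \qed

\end{document}
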